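# Linear approximations of large deviations: Error bounds and exact error laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear approximation of dynamical large deviations replaces the effective process of a diffusion by the best Ornstein–Uhlenbeck process. It bounds the rate function from one side, and its accuracy has so far been assessed numerically. We derive an identity for its error that holds for nonlinear, nonreversible diffusions in $\mathbb R^d$ and gives the opposite bound as a Gaussian average. Under two-sided convexity bounds, it determines the error up to a factor independent of the dimension, the noise and the irreversibility. We also find the exact leading error at low noise, for gradient and non-gradient drifts. For the cubic diffusion used to test the method, the error of the rate function is asymptotic to $25\sigma^2/(144a)$ in the right tail and to $25\gamma^4(a+\frac14)^4/(4\sigma^6)$ in the left tail. Finally, a planar example shows that a small variance of the optimal Gaussian does not imply accuracy.

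## I. Introduction

The fluctuations of time-integrated observables of Markov processes are described at long times by a rate function and by its Legendre transform, the scaled cumulant generating function (SCGF) [1]. These functions are central to the study of nonequilibrium systems [2], but are rarely known exactly.

Both solve a stochastic control problem [3], so any trial dynamics gives an upper bound on the rate function. Many numerical methods exploit this fact [4,5]. Tsobgni Nyawo and Touchette [6] proposed to use linear trial drifts, which are exact for linear diffusions with quadratic observables [7]. They found numerically, for a cubic diffusion in one dimension, that the bound is accurate in the tails. They conjectured that this happens when the effective process is concentrated near a single fixed point, and suggested testing concentration with the variance of the optimal Gaussian.

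Bounds in the other direction are harder to obtain. Functional inequalities give explicit ones, which are not sharp in general [8,9], and computer-assisted enclosures exist for specific models [10]. Recently, Chhatoi and Steidl [11] turned the Donsker–Varadhan formula [12] into a convergent hierarchy of semidefinite programs, for reversible diffusions with polynomial potentials and observables. These methods do not say how the error of the linear approximation depends on the model.

In this paper, we determine that error. There are four results.

1. An error identity, valid without reversibility or polynomial structure, turns any linear trial drift into a two-sided bound, Eq. (16). In the convex case the bound is explicit and its tightness is guaranteed in every dimension, Eqs. (18)–(20).
2. At low noise, the error of the SCGF is $c_*\sigma^2+O(\sigma^4)$ with an explicit $c_*$, under a condition involving only the model, Eq. (23).
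3. For the cubic diffusion, the error has exact asymptotics in both tails, Eqs. (32) and (33).
4. The variance test can fail for nonequilibrium systems, Eq. (35).

Several ideas come from earlier work. Bounding the suboptimality of a control by linearizing the cost around it is the principle of convex duality and gradient penalties in stochastic control [13–15]. The cancellation of low-order Hermite components at an optimal Gaussian was used for static distributions by Katsevich and Rigollet [16]. Low-noise expansions of dominant eigenvalues are classical [17–19]. Our contribution is the explicit identity, the tightness of the resulting bounds, and the exact comparison with the globally optimal linear drift.

## II. Large deviation problem

We consider the diffusion and observable
$$
dX_t=F(X_t)\,dt+\sigma\,dW_t,\qquad A_T=\frac1T\int_0^T f(X_t)\,dt, \tag{1}
$$
with $X_t\in\mathbb R^d$. A function is called *tame* if it is smooth and each of its derivatives has polynomial growth. We assume that $F$ and $f$ are tame. Primes denote derivatives, so $F'$ is a Jacobian matrix and $f''$ a Hessian.

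A controlled process $dX_t=b_t\,dt+\sigma\,dW_t$, $t\in\mathbb R$, is *admissible* if $(X_t,b_t)$ is stationary, nonanticipating and has finite moments of all orders. Its cost and reward are
$$
R[X]=\frac{E|b-F(X)|^2}{2\sigma^2},\qquad L[X]=kE f(X)-R[X]. \tag{2}
$$
We work throughout with
$$
\lambda(k)=\sup_X L[X],\qquad I(a)=\inf_{X:\,Ef(X)=a}R[X]. \tag{3}
$$
These are the control representations of the SCGF and rate function [3] on which the linear approximation rests. We take them as definitions and do not revisit the confinement conditions under which they describe the distribution of $A_T$.

By Itô's formula and stationarity, every tame $\varphi$ satisfies
$$
E\Big[b\cdot\nabla\varphi(X)+\frac{\sigma^2}{2}\Delta\varphi(X)\Big]=0. \tag{4}
$$
This allows us to move any gradient from the drift into a potential. For a tame function $U$, called the *gauge*, set
$$
B=F+\nabla U,\qquad V=\frac{|\nabla U|^2}{2\sigma^2}-\frac{B\cdot\nabla U}{\sigma^2}-\frac{\Delta U}{2}-kf. \tag{5}
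$$
Expanding $|b-B+\nabla U|^2$ and using (4) with $\varphi=U$ gives
$$
-L[X]=E\Big[\frac{|b-B(X)|^2}{2\sigma^2}+V(X)\Big]. \tag{6}
$$
If $F=-\nabla U$, then $B=0$ and $V$ is the usual quantum potential. For non-gradient drifts, no gauge removes $B$.

## III. Linear approximation

Call a matrix *stable* if its eigenvalues have positive real parts. A trial process is the stationary diffusion $Y_t$ with noise $\sigma$ and drift
$$
\bar F(y)=-\alpha(y-\beta),\qquad \alpha\text{ stable}. \tag{7}
$$
It is Gaussian, with mean $\beta$ and covariance $\Sigma$ solving $\alpha\Sigma+\Sigma\alpha^T=\sigma^2\mathbb 1$. Its generator is $\mathcal L=\bar F\cdot\nabla+\frac{\sigma^2}{2}\Delta$. We write $\bar L=L[Y]$, $\bar R=R[Y]$ and $\bar A=Ef(Y)$.

Restricting (3) to these processes defines the approximations $\bar\lambda$ and $\bar I$ of [6]. The quantity to be studied is
$$
\delta(k)=\lambda(k)-\bar\lambda(k)\ge0 .
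$$

Errors on the SCGF transfer to the rate function. The definitions give $I(a)\ge ka-\lambda(k)$ and $\bar I(a)\ge ka-\bar\lambda(k)$ for all $k$ and $a$. Hence every trial satisfies
$$
\bar R-(\lambda-\bar L)\le I(\bar A)\le\bar R. \tag{8}
$$
Suppose further that $a=\bar A$ for a trial that is optimal at $\bar k$, so that $\bar I(a)=\bar ka-\bar\lambda(\bar k)$, and that $I(a)=ka-\lambda(k)$ for some $k$. The same two inequalities then give
$$
\delta(k)\le\bar I(a)-I(a)\le\delta(\bar k). \tag{9}
$$

To compare $Y$ with an admissible $X$, we drive both with the same noise:
$$
Y_t=\beta+\sigma\int_{-\infty}^te^{-\alpha(t-s)}dW_s .
$$
The difference $h=X-Y$ is then stationary and absolutely continuous, with $\dot h=b-\bar F(Y)$. Itô's formula applied to $g(Y)\cdot h$ and $h\cdot Ph$ shows that
$$
E[g(Y)\cdot\dot h]=-E[\mathcal Lg(Y)\cdot h],\qquad E[Ph\cdot\dot h]=0 \tag{10}
$$
for every tame vector field $g$ and symmetric matrix $P$.

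Denote Taylor remainders by $\rho_g(y,h)=g(y+h)-g(y)-g'(y)h$, and define
$$
u=\bar F-B,\qquad G=\sigma^2\nabla V-(B')^Tu-\mathcal Lu,\qquad e=\dot h-B(Y+h)+B(Y).
$$
Since $b-B(X)=u(Y)+e$, Eq. (6) gives
$$
\sigma^2(\bar L-L[X])=E\big[u\cdot e+\tfrac12|e|^2+\sigma^2\nabla V\cdot h+\sigma^2\rho_V\big].
$$
Here and below, fields are evaluated at $Y$. Inserting $e=\dot h-B'h-\rho_B$ in the first term and using (10), we obtain
$$
\sigma^2(\bar L-L[X])=E\big[G\cdot h+\tfrac12|e|^2+\sigma^2\rho_V-u\cdot\rho_B\big]. \tag{11}
$$
Thus $G$ is the residual force left by the trial.

*At a critical point of $\bar L(\alpha,\beta)$, the residual $G$ is orthogonal to all affine vector fields.* To see this, let $X$ be the trial with parameters $(\alpha+\epsilon D,\beta+\epsilon c)$. Then $h=\epsilon h_1+O(\epsilon^2)$ in every $L^p$, where
$$
\dot h_1=-\alpha h_1-D(Y-\beta)+\alpha c .
$$
By (11), criticality means that $E[G\cdot h_1]=0$. The pair $(h_1,Y)$ is Gaussian, so $E[h_1|Y]=c+Z\Sigma^{-1}(Y-\beta)$, where the cross covariance $Z$ solves $\alpha Z+Z\alpha^T=-D\Sigma$. Every $Z$ arises from some $D$, which proves the claim.

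When $B$ is linear, $G-\sigma^2\nabla V$ is affine. At a critical point we then have
$$
G(y)=\sigma^2\big[\nabla V(y)-E\nabla V-(EV'')(y-\beta)\big], \tag{12}
$$
which is the residual of the statistical linearization [20] of $\sigma^2\nabla V$.

## IV. Error bounds

### A. General drifts

Fix any trial, optimal or not. Choose a matrix $J$, meant to approximate $B'$, and a symmetric matrix $P$ such that $M=P-J$ is stable. Put
$$
K=P^2-PJ-J^TP. \tag{13}
$$
Conversely, for each $K\succ0$ this Riccati equation has a unique solution $P\succ0$. This solution makes $M$ stable and depends continuously on $(J,K)$ [21].

Define
$$
w=\int_0^\infty e^{-tM^T}e^{t\mathcal L}G\,dt,\qquad \mathcal E=\frac{E|w(Y)|^2}{2\sigma^2}. \tag{14}
$$
The field $w$ solves $(M^T-\mathcal L)w=G$, and it is tame because $e^{t\mathcal L}$ is a Gaussian average. For polynomial models, $w$ is a polynomial found by linear algebra and $\mathcal E$ is a finite sum of Gaussian moments. Finally, let
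$$
\Gamma(y,h)=\tfrac12h\cdot Kh-\sigma^2\rho_V(y,h)+u(y)\cdot\rho_B(y,h)-\big(w(y)+Ph\big)\cdot n(y,h),
$$
where $n(y,h)=B(y+h)-B(y)-Jh$.

**Result 1.** *Every admissible process satisfies*
$$
L[X]=\bar L+\mathcal E+\frac1{\sigma^2}E\Big[\Gamma(Y,h)-\tfrac12|e+Ph+w|^2\Big]. \tag{15}
$$
*Consequently,*
$$
\bar L\le\lambda(k)\le\bar L+\mathcal E+\frac1{\sigma^2}E\Big[\sup_{h\in\mathbb R^d}\Gamma(Y,h)\Big]. \tag{16}
$$
*If $B(x)=Jx$, then also*
$$
\lambda(k)\ge\bar L+\mathcal E+\frac{E\,\Gamma(Y,h^\circ)}{\sigma^2},\qquad h^\circ_t=-\int_0^\infty e^{-sM}w(Y_{t-s})\,ds. \tag{17}
$$

To prove this, note that $\dot h=e+Jh+n$. The two relations (10) become
$$
E[G\cdot h]=E[w\cdot(Mh+\dot h)]=E[w\cdot(e+Ph+n)]
$$
and
$$
0=E[Ph\cdot(e+Jh+n)].
$$
Substitute the first in (11) and add the second. By (13),
$$
\tfrac12|e|^2+Ph\cdot e+Ph\cdot Jh=\tfrac12|e+Ph|^2-\tfrac12h\cdot Kh,
$$
so that
$$
\sigma^2(\bar L-L[X])=E\big[w\cdot(e+Ph)+\tfrac12|e+Ph|^2-\Gamma\big].
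$$
Completing the square gives (15), and dropping the square gives (16).

If $B=Jx$, then $e+Ph=\dot h+Mh$. The process $X=Y+h^\circ$ is admissible and has $\dot h^\circ+Mh^\circ+w=0$, which gives (17).

The Donsker–Varadhan bound used in [11] takes a supremum of a residual over the whole space. In (16) the residual is averaged over the trial Gaussian, and the supremum concerns only the displacement $h$. The last term is finite, for example, if $|B|=O(|x|^q)$ at infinity and $V\ge c|x|^p-C$ with $p>q+1\ge2$. Together with (8), Eq. (16) also encloses the rate function.

### B. Convex potentials

Suppose now that $B(x)=Jx$, that is, $F=Jx-\nabla U$ with an arbitrary matrix $J$. Write $\mathcal E(K)$ for the value of (14) associated with $K\succ0$.

In this case $\Gamma=\frac12h\cdot Kh-\sigma^2\rho_V$. This is nonpositive if $\sigma^2V''\succeq K$ everywhere and nonnegative if $\sigma^2V''\preceq K$ everywhere. Equations (16) and (17) therefore give
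$$
0\prec K_-\preceq\sigma^2V''\preceq K_+\quad\Longrightarrow\quad\mathcal E(K_+)\le\lambda(k)-\bar L\le\mathcal E(K_-). \tag{18}
$$
The upper bound needs only $K_-$. The lower bound strictly improves the linear approximation unless $G=0$, in which case the approximation is exact.

The two sides of (18) are comparable:
$$
K_+\preceq\chi K_-\quad\Longrightarrow\quad\mathcal E(K_-)\le\chi\,\mathcal E(K_+). \tag{19}
$$
Moreover, if $V''\succeq m\mathbb 1$ with $m>0$, then at any critical point of $\bar L$
$$
0\le\delta(k)\le\frac{v^2}{4m}\,E\sum_{i,j,l}\big(\partial_i\partial_j\partial_lV(Y)\big)^2, \tag{20}
$$
where $v$ is the largest eigenvalue of $\Sigma$.

Both statements follow from the formula
$$
\sigma^2\mathcal E(K)=\max_hE\big[-G\cdot h-\tfrac12|\dot h-Jh|^2-\tfrac12h\cdot Kh\big], \tag{21}
$$
where $h=X-Y$ ranges over admissible $X$. This is the completion of the square above with $n=0$, and the maximum is attained at $h^\circ$.

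For (19), let $h^\circ$ be the maximizer for $K_-$ and insert $h^\circ/\chi$ in (21) for $K_+$. Since $\chi\ge1$, the result is at least $\sigma^2\mathcal E(K_-)/\chi$.

For (20), take $K=\sigma^2m\mathbb 1$ and drop the middle term of (21). This gives $\mathcal E\le E|G|^2/(2\sigma^4m)$. By (12), each component $g$ of $G$ has only Hermite components $g_j$ of degree $j\ge2$. Hence
$$
2Eg^2\le\sum_jj(j-1)Eg_j^2=E\|\Sigma^{1/2}g''\Sigma^{1/2}\|_{\rm HS}^2\le v^2E\|g''\|_{\rm HS}^2 ,
$$
and (20) follows from $G''=\sigma^2V'''$.

As an example, take any linear drift $F=Jx$ and an observable with $m\mathbb 1\preceq f''\preceq\chi m\mathbb 1$. Then (18) determines the error within the factor $\chi$ for all $k<0$, all $J$, all $\sigma$ and all $d$.

## V. Low-noise limit

We now let $\sigma\to0$, allowing $B$ to be nonlinear and $V$ to be nonconvex. The natural scaling is $k=\kappa/\sigma^2$, for which $\lambda$ is typically of order $\sigma^{-2}$. We assume that, in some gauge and after moving a point $x^*$ to the origin,
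$$
\sigma^2V=\text{const}+\Phi+\sigma^2\Psi,
$$
with the following properties:

(a) $B(0)=0$, $\Phi(0)=0$ and $\Phi(x)\ge c\min(|x|^2,\sigma^\theta)$ for some $c>0$ and $0\le\theta<2$;

(b) $\Psi\ge-C(1+\Phi)$;

(c) $B$, $\Phi$ and $\Psi$, which may depend on $\sigma$, are tame with bounds uniform in $\sigma$.

For fixed $F$, $f$, $\kappa$ and $U$, Eq. (5) gives $\Psi=-\Delta U/2$ and $\Phi=\text{const}-\frac12|\nabla U|^2-F\cdot\nabla U-\kappa f$. Condition (a) then asks for a subsolution of the Hamilton–Jacobi equation that is strict away from $x^*$, as in weak KAM theory [22]. It does not require solving that equation. For $F=-\nabla U$, it holds when $\frac12|F|^2-\kappa f$ is confining and has a unique, nondegenerate global minimum.

For a non-gradient class, let $F''$ be bounded and $f''\preceq-m\mathbb 1$, and let $x_0$ maximize $f$. Take $x^*$ maximizing $\kappa f-\frac12|F|^2$, with $\kappa>0$, and take $U=-F(x^*)\cdot x$. Then $B(x^*)=0$, and $\Phi=F(x^*)\cdot F-\kappa f+\text{const}$ is critical at $x^*$. Comparing $x^*$ with $x_0$ gives $|F(x^*)|\le|F(x_0)|$. So $\Phi$ is strongly convex, and (a)–(c) hold, whenever $\kappa m>|F(x_0)|\sup\|F''\|$.

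To state the result, set $J=B'(0)$ and $K=\Phi''(0)\succeq2c\mathbb 1$. Let $P\succ0$ solve (13), let $M=P-J$, and let $\Sigma_0$ solve $M\Sigma_0+\Sigma_0M^T=\mathbb 1$. Denote by $B_2$ the quadratic Taylor term of $B$ and by $\Phi_3$ the cubic Taylor term of $\Phi$. Define a cubic form $S$ and a quadratic vector field $q$ by
$$
(M\xi)\cdot\nabla S=-\Phi_3(\xi)-P\xi\cdot B_2(\xi),\qquad q=B_2+\nabla S. \tag{22}
$$
The form $S$ exists and is unique. Indeed, on homogeneous polynomials of positive degree, the eigenvalues of $(M\xi)\cdot\nabla$ are sums of eigenvalues of $M$, and so are nonzero.

**Result 2.** *Under* (a)–(c),
$$
\delta=c_*\sigma^2+O(\sigma^4),\qquad c_*=\frac14\sum_{i=1}^d\operatorname{tr}\big[(q_i''\Sigma_0)^2\big]. \tag{23}
$$

Thus $\bar\lambda+c_*\sigma^2$ approximates the SCGF with error $O(\sigma^4)$. In one dimension with $B=0$, we have $M=\sqrt K$, $\Sigma_0=1/(2M)$ and $q=-\Phi'''(0)\xi^2/(6M)$, so
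$$
c_*=\frac1{144}\Big(\frac{\Phi'''(0)}{\Phi''(0)}\Big)^2. \tag{24}
$$
In higher dimensions, $c_*=0$ forces $B_2$ to be a gradient. For a fixed model, the error is therefore exactly of order $\sigma^2$ whenever the curl of $F$ has a nonzero derivative at $x^*$.

We prove (23) in four steps. All constants are uniform in $\sigma$, since $(J,K)$ stays in a compact set with $K\succ0$.

**1) Approximate eigenfunction.** Put $x=\sigma\xi$ and discard the constant in $V$, which cancels in $\delta$. Problem (6) becomes the same problem with unit noise and
$$
B_\sigma(\xi)=B(\sigma\xi)/\sigma,\qquad V_\sigma(\xi)=\Phi(\sigma\xi)/\sigma^2+\Psi(\sigma\xi).
$$
We use these units for the rest of the section. For small $\sigma$, conditions (a) and (b) give
$$
V_\sigma\ge\tfrac c2\min(|\xi|^2,\sigma^{\theta-2})-C. \tag{25}
$$
Let $\mathcal H(\varphi)=\frac12\Delta\varphi+B_\sigma\cdot\nabla\varphi+\frac12|\nabla\varphi|^2-V_\sigma$ and $b_\varphi=B_\sigma+\nabla\varphi$. By (4), every tame $\varphi$ and admissible $X$ satisfy
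$$
L[X]=E\,\mathcal H(\varphi)-\tfrac12E|b-b_\varphi|^2. \tag{26}
$$

Take $\varphi=-Q+\sum_{j=1}^4\sigma^j\varphi_j$ with $Q=\frac12\xi\cdot P\xi$, and expand $\mathcal H(\varphi)$ in $\sigma$. The term of order zero is constant by (13). The term of order $j$ is $(\frac12\Delta-M\xi\cdot\nabla)\varphi_j$ plus a polynomial determined by earlier orders. By induction, this polynomial has degree at most $j+2$ and the parity of $j$.

The operator $\frac12\Delta-M\xi\cdot\nabla$ preserves parity, is triangular in the degree, and is invertible on polynomials modulo constants. We can thus choose $\varphi_j$, with the same degree bound and parity, so that the term of order $j$ is constant. The cubic part of $\varphi_1$ is $S$.

Write $\langle\xi\rangle=1+|\xi|$. Taylor's theorem and (c) give a bounded number $\Lambda$ and an exponent $\nu$ such that, for all $\xi$,
$$
\mathcal H(\varphi)=\Lambda+O(\sigma^5\langle\xi\rangle^\nu),\qquad b_\varphi=-M\xi+\sigma b_1+\sigma^2b_2+O(\sigma^3\langle\xi\rangle^\nu). \tag{27}
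$$
Here $b_1=q+\text{const}$, and $b_2$ is an odd polynomial of degree at most three. We take $\nu\ge6$, so that $\varphi+Q$ and $b_\varphi+M\xi$ are $O(\sigma\langle\xi\rangle^\nu)$.

**2) The SCGF is $\Lambda+O(\sigma^4)$.** Let $\ell=\sigma^{-2/\nu}$. On $\{Q\le3\ell\}$ we have
$$
\mathcal H(\varphi)=\Lambda+O(\sigma^4),\qquad\varphi=-Q+O(1),\qquad b_\varphi=-M\xi+O(1).
$$
Let $\zeta\in[0,1]$ be a fixed smooth function of $Q/\ell$, equal to 1 for $Q\le2\ell$ and to 0 for $Q\ge3\ell$. For $r=\zeta e^\varphi+e^{-\ell}$, the function $\ln r$ is tame and
$$
r\,[\mathcal H(\ln r)-\Lambda]=\zeta e^\varphi[\mathcal H(\varphi)-\Lambda]+e^\varphi\big[\tfrac12\Delta\zeta+b_\varphi\cdot\nabla\zeta\big]-(V_\sigma+\Lambda)e^{-\ell}.
$$
The first term is at most $C\sigma^4r$. The second is supported in $\{2\ell\le Q\le3\ell\}$ and is $O(e^{-2\ell})$.

Where $Q\ge\ell/2$, Eq. (25) gives $V_\sigma+\Lambda\ge1$ for small $\sigma$, so the last two terms have a negative sum. Where $Q<\ell/2$, the third term is at most $Ce^{-\ell}\le C'e^{-\ell/2}r$. Hence $\mathcal H(\ln r)\le\Lambda+C\sigma^4$ everywhere, and (26) gives $\lambda\le\Lambda+C\sigma^4$.

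For the converse, use the drift $b=\zeta b_\varphi-(1-\zeta)M\xi$, which equals $-M\xi+O(1)$ everywhere. Since $M^TP+PM=P^2+K\succ0$, the powers of $Q$ are Lyapunov functions. The process therefore has a stationary version with all moments bounded uniformly in $\sigma$. Its drift differs from $b_\varphi$ only on $\{Q>2\ell\}$, whose probability is smaller than any power of $\sigma$. Equations (26) and (27) give $\lambda\ge\Lambda-C\sigma^5$.

**3) A good linear drift.** For trials with bounded $\beta$ and $\Sigma$, Step 2 and Eqs. (26) and (27) give
$$
\lambda-\bar L=\tfrac12E|b_\varphi(Y)-\bar F(Y)|^2+O(\sigma^4). \tag{28}
$$
Suppose also that $\beta=O(\sigma)$, and put $D=\alpha-M$ and $z=Y-\beta$. The orthogonal Hermite components of $b_\varphi-\bar F$ are, with errors in $L^2$:

- degree 0: $-M\beta+\sigma Eb_1+O(\sigma^2)$;
- degree 1: $(D+O(\sigma^2))z$, because $Eb_1'=q'(\beta)=O(\sigma)$;
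- degree 2: $\sigma[q(z)-Eq(z)]+O(\sigma^3)$, because $Eb_2''=O(|\beta|)$;
- higher degrees: $O(\sigma^2)$ in total.

Moreover, $E|q(z)-Eq(z)|^2=\frac12\sum_i\operatorname{tr}[(q_i''\Sigma)^2]$.

Choose $\alpha=M$, so that $\Sigma=\Sigma_0$, and $\beta=\sigma M^{-1}Eb_1(z)$. All components other than that of degree 2 are then $O(\sigma^2)$. This proves $\delta\le c_*\sigma^2+C\sigma^4$.

**4) No linear drift does better.** By Step 3, it suffices to consider trials with $\lambda-\bar L\le C\sigma^2$. These have $EV_\sigma(Y)\le C$. By (25) and Markov's inequality, there is a constant $C_1$ such that $\Pr(|Y|^2>C_1)<1/12$ for small $\sigma$.

Every Gaussian vector satisfies $E|Y|^4\le3(E|Y|^2)^2$, so the Paley–Zygmund inequality gives $\Pr(|Y|^2\ge\frac12E|Y|^2)\ge1/12$. Hence $E|Y|^2\le2C_1$, and (28) applies. It yields
$$
|M\beta|^2+\operatorname{tr}(D\Sigma D^T)=E|\bar F(Y)+MY|^2=O(\sigma^2).
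$$
Thus $\beta$ and $D\Sigma$ are $O(\sigma)$. From
$$
M\Sigma+\Sigma M^T=\mathbb 1-D\Sigma-\Sigma D^T
$$
we conclude that $\Sigma-\Sigma_0$ is both $O(\sigma)$ and $O(\|D\|)$. In particular, $\Sigma$ is uniformly positive definite.

Keeping only the components of degrees 1 and 2 in (28), we find, for some $c'>0$,
$$
\lambda-\bar L\ge c'\|D\|^2+\sigma^2\big(c_*-C\|D\|\big)-C\sigma^4\ge c_*\sigma^2-C'\sigma^4 .
$$
This completes the proof of (23).

## VI. Test case

The model studied in [6] is
$$
dX_t=-\gamma X_t^3\,dt+\sigma\,dW_t,\qquad f(x)=x(x+1), \tag{29}
$$
with $\gamma,\sigma>0$ now fixed. The gauge $U=\gamma x^4/4$ gives $B=0$ and
$$
\sigma^2V=\tfrac12\gamma^2x^6-\sigma^2\big(k+\tfrac32\gamma\big)x^2-\sigma^2kx .
$$
Here $-\lambda(k)$ is the ground-state energy of $-\frac{\sigma^2}2\partial_x^2+V$. The function $\lambda$ is analytic and equals the SCGF [11, Thm. 5]. The effective process has $Ef=\lambda'(k)$, so $I(a)=ka-\lambda(k)$ at $a=\lambda'(k)$.

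A trial has variance $v=\sigma^2/(2\alpha)$ and reward $\bar L=-\sigma^2/(8v)-EV(Y)$. The maximum of $\bar L$ is attained, and there
$$
EV'(Y)=0,\qquad\alpha^2=\sigma^2EV''(Y). \tag{30}
$$
Take $J=0$ and $P=M=\omega>0$. By (12), the Hermite component of $G$ of degree $j\ge2$ has squared norm $\sigma^4(EV^{(j+1)})^2v^j/j!$. Since $\mathcal L$ multiplies it by $-j\alpha$, we get
$$
\mathcal E=\frac{180\gamma^4}{\sigma^2}\left[\frac{5(\beta^3+3\beta v)^2v^2}{(\omega+2\alpha)^2}+\frac{15(\beta^2+v)^2v^3}{(\omega+3\alpha)^2}+\frac{15\beta^2v^4}{(\omega+4\alpha)^2}+\frac{3v^5}{(\omega+5\alpha)^2}\right]. \tag{31}
$$
For $\omega=\alpha$, this is the familiar second-order perturbative correction to a Gaussian variational energy [23]. Equation (18) shows that a change of frequency makes it a rigorous bound: for every $k<-3\gamma/2$,
$$
0\le\delta(k)\le\mathcal E\qquad\text{with }\omega=\sigma\sqrt{2|k|-3\gamma}.
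$$
For other values of $k$, Eq. (16) gives a finite bound for any $\omega>0$.

**Result 3.** *For the model (29),*
$$
\delta(k)=\begin{cases}\dfrac{25\gamma^4}{256\sigma^2k^2}\,\big[1+O(|k|^{-1/2})\big],&k\to-\infty,\\[3mm]\dfrac{25\gamma\sigma}{144}\sqrt{\dfrac3{2k}}\,\big[1+O(k^{-1/4})\big],&k\to+\infty,\end{cases} \tag{32}
$$
*and*
$$
\bar I(a)-I(a)\sim\begin{cases}\dfrac{25\gamma^4}{4\sigma^6}\big(a+\tfrac14\big)^4,&a\downarrow-\tfrac14,\\[3mm]\dfrac{25\sigma^2}{144\,a},&a\to\infty.\end{cases} \tag{33}
$$

*Left tail.* Take $\omega^2=\sigma^2(2|k|-3\gamma)$. Equations (30) read
$$
3\gamma^2EY^5+\omega^2\beta+\sigma^2|k|=0,\qquad\alpha^2=\omega^2+15\gamma^2EY^4 .
$$
Since $EY^5$ has the sign of $\beta$, the first equation shows that $\beta$ is bounded. The second shows that $v=O(1/\omega)$. It follows that $\beta=-\frac12+O(\omega^{-2})$ and $\alpha^2=\omega^2+O(1)$. The first term of (31) dominates, and
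$$
\mathcal E=\frac{25\gamma^4\sigma^2}{64\,\omega^4}\big[1+O(\omega^{-1})\big].
$$

We have $-Ch^2(y^4+h^4)\le\Gamma(y,h)\le0$. In every $L^p$, $\|G\|_p=O(v)$ by its Hermite expansion, so
$$
\|h^\circ\|_p\le\frac{\|w\|_p}{\omega}\le\frac{\|G\|_p}{\omega^2}=O(\omega^{-3}).
$$
Equations (16) and (17) give $\mathcal E-C\omega^{-6}\le\delta\le\mathcal E$. This proves the first line of (32), and shows that the bound (31) is asymptotically exact.

*Right tail.* Set $x=k^{1/4}\hat x$ and $t=k^{-1/2}\hat t$. Problem (6) becomes $\sqrt k$ times the same problem with noise $\hat\sigma=\sigma/\sqrt k$, with $B=\Psi=0$, and with
$$
\Phi(\hat x)=\tfrac12\gamma^2\hat x^6-\sigma^2\Big(1+\frac{3\gamma}{2k}\Big)\hat x^2-\sigma^2k^{-1/4}\hat x+\text{const}.
$$
This function has two nondegenerate minima at $\pm\hat x_0+O(k^{-1/4})$, where $\hat x_0^4=2\sigma^2/(3\gamma^2)$. The left one is higher by an amount of exact order $k^{-1/4}\propto\hat\sigma^{1/2}$. Conditions (a)–(c) therefore hold at the right minimum with $\theta=\frac12$.

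At that minimum, $\Phi''=12\gamma^2\hat x_0^4+O(k^{-1/4})$ and $\Phi'''=60\gamma^2\hat x_0^3+O(k^{-1/4})$. Equations (23) and (24) give
$$
\delta=\frac{25\sigma^2}{144\,\hat x_0^2\sqrt k}\big[1+O(k^{-1/4})\big],
$$
which is the second line of (32).

*Rate function.* We first check that the optimal trial is unique for large $|k|$. Write $Y=\beta+s\eta$, with $\eta$ standard normal and $s=\sqrt v$.

- For $k<-3\gamma/2$, the function $-\bar L=\sigma^2/(8s^2)+EV(\beta+s\eta)$ is strictly convex in $(\beta,s)$.
- For $k\to\infty$, Step 4 places all maximizers within $o(1)$ of $(0,\sqrt{\Sigma_0})$, in the units of Sec. V. On a fixed neighborhood of this point, $-\bar L$ differs by $o(1)$ in $C^2$ from $1/(8s^2)+K(\beta^2+s^2)/2$, so it is again strictly convex.

The convex function $\bar\lambda$ is therefore continuously differentiable in both tails, with $\bar\lambda'=\bar A$.

The estimates above show that $\lambda$ and $\bar\lambda$ are both asymptotic to $\frac23\hat x_0^2k^{3/2}$ as $k\to\infty$. As $k\to-\infty$, both equal $-k/4-\sigma\sqrt{|k|/2}+O(1)$. Power asymptotics of convex functions may be differentiated, so $\lambda'$ and $\bar\lambda'$ both obey
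$$
a\sim\hat x_0^2\sqrt k\quad(k\to\infty),\qquad a+\tfrac14\sim\frac{\sigma}{\sqrt{8|k|}}\quad(k\to-\infty).
$$
Every $a$ near either end of $(-\frac14,\infty)$ is thus of the form $a=\lambda'(k)=\bar\lambda'(\bar k)$, with $k/\bar k\to1$. Inserting (32) in (9) proves (33).

The same asymptotics give $I(a)\sim\gamma^2a^3/(2\sigma^2)$ on the right and $I(a)\sim\sigma^2/[8(a+\frac14)]$ on the left. The relative errors are therefore of order $a^{-4}$ and $(a+\frac14)^5$.

The bound (16) also has the correct order in the right tail, although $V$ is a double well there. Fix $\omega>0$. Then $\Gamma=-\rho_g$, where $g$ is the even part of $\sigma^2V-\omega^2x^2/2$. Let $\pm x_1$ be the minima of $g$. The tangent to $g$ at $y$ lies below $g$ when $|y|\ge x_1$, so $\sup_h\Gamma$ vanishes there. Elsewhere it is $O(k^{3/2})$.

Since $V'(x_1)\sim-k$ and $V''\sim8k$ near $x_1$, the minimum of $V$ lies at $x_1+\frac18+o(1)$. So does $\beta$, by Step 4. As $v=O(k^{-1/2})$, the last term of (16) is $O(e^{-c\sqrt k})$. Evaluating (31) then gives $\mathcal E\sim\frac94\,\delta(k)$.

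## VII. Accuracy assessment

Reference [6] observed that the error, plotted against the variance, has two branches, with faster decay for $k<0$. Equation (32) gives both branches in terms of the variance $v$ of the optimal Gaussian. Using $\alpha^2\sim2\sigma^2|k|$ on the left and $\alpha^2\sim8\sigma^2k$ on the right, we find
$$
\delta\sim\frac{25\gamma^4}{4\sigma^6}\,v^4\quad(k\to-\infty),\qquad\delta\sim\frac{25\sqrt3}{36}\,\gamma v\quad(k\to+\infty). \tag{34}
$$

Equations (20) and (23) establish precise forms of the conjecture that localization implies accuracy. Each has a global hypothesis, namely convexity or condition (a). Some such hypothesis is needed, because the optimal Gaussian can be concentrated when the effective process is not.

To show this, take $d=2$, let $\Omega$ be the rotation by $\pi/2$, and set
$$
F(x)=-x+\tfrac12\Omega x,\qquad f(x)=\tfrac52|x|^2-|x|^4,\qquad k=\sigma^{-2}.
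$$
The original process is Gaussian, and hence unimodal.

**Result 4.** *For this model, the effective drift is smooth and has a unique fixed point, and the covariance of every optimal trial tends to zero as $\sigma\to0$. Nevertheless,*
$$
\lambda=\frac1{\sigma^2}+O(1),\qquad\delta=\frac{31}{256\,\sigma^2}+O(1). \tag{35}
$$

In the gauge $U=|x|^2/2$, Eq. (6) becomes $\sigma^2L=1+\sigma^2-\mathcal C$, with
$$
\mathcal C=E\big[\tfrac12|b-\tfrac12\Omega X|^2+(|X|^2-1)^2\big]\ge0 .
$$
The rotation annihilates radial functions. The effective drift is therefore $\frac12\Omega x+\sigma^2\nabla\ln\psi$, where $\psi$ is the positive radial ground state of $-\frac{\sigma^2}2\Delta+V$. Its two terms are orthogonal, so it vanishes only at the origin.

The drift $\frac12\Omega x-\nabla(|x|^2-1)^2$ has a stationary density proportional to $e^{-2(|x|^2-1)^2/\sigma^2}$, and so has $\mathcal C=O(\sigma^2)$. This gives $\lambda$ in (35).

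For a linear trial, the equation for $\Sigma$ forces $\alpha\Sigma=\frac{\sigma^2}2\mathbb 1+\tau\Omega$ with $\tau\in\mathbb R$. Let $\mu=E|Y|^2$ and let $v_-$ be the smaller eigenvalue of $\Sigma$. Then
$$
\tfrac12E|\bar F-\tfrac12\Omega Y|^2=\frac\mu8+\tau+\frac12\Big(\frac{\sigma^4}4+\tau^2\Big)\operatorname{tr}\Sigma^{-1}\ge\frac\mu8-\frac{v_-}2
$$
and
$$
E(|Y|^2-1)^2=(\mu-1)^2+2\operatorname{tr}\Sigma^2+4\beta\cdot\Sigma\beta\ge(\mu-1)^2+\operatorname{tr}\Sigma^2+\mu v_- .
$$
If $\mu<\frac12$, then $\mathcal C>\frac14$. If $\mu\ge\frac12$, then
$$
\mathcal C\ge\frac\mu8+(\mu-1)^2+\operatorname{tr}\Sigma^2\ge\frac{31}{256}+\operatorname{tr}\Sigma^2 .
$$
The trial with $\alpha=\mathbb 1$ and $|\beta|^2=15/16$ has $\mathcal C=31/256+O(\sigma^2)$. This proves (35), and shows that optimal trials have $\operatorname{tr}\Sigma^2=O(\sigma^2)$.

Physically, the fluctuation is created by motion around a circle, an instance of the time-dependent optimal paths that arise at low noise [19,24]. The best Gaussian stays near one point and pays to stop the rotation. Its relative error tends to $31/256$, while its vanishing variance suggests that it is accurate.

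## VIII. Conclusion

The error of the linear approximation can be bounded without knowing the effective process, using the residual force of the trial and its response $w$. The bound holds for nonequilibrium diffusions in any dimension. It is tight up to a condition number under the convexity assumptions of Sec. IV B, and it has the correct order in both tails of the cubic model. At low noise, the leading error is fixed by a few derivatives of the model at one point and can be added to the approximation.

Two limitations remain. For strongly nonconvex problems, the last term of (16) can be large or infinite, and we have no general guarantee of tightness. The low-noise law also excludes fluctuations created by periodic orbits. The example of Sec. VII suggests treating these with a Gaussian trial whose center moves along the orbit.
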